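\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\bar{\mathscr{F}}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp Dini condition for $BV$ $\omega$-minimizers]{The sharp Dini condition for partial regularity of $BV$ $\omega$-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

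\begin{abstract}
Let $F$ be a strongly quasiconvex $C^2$ integrand of linear growth, and assume that $F''$ is bounded or that $\omega(t)/t^2$ is non-increasing. We prove that all $BV$ $\omega$-minimizers are partially $C^1$ if and only if $\int_0^1\inf_{s\le t}(\sqrt{\omega(s)}/s)\id t<\infty$. For regular $\omega$ this is the Dini condition on $\sqrt\omega$, and in general it is strictly weaker. For regular $\omega$ violating it, $\omega$-minimizers of the area functional can have a dense jump set. We also show that the singular set can have dimension $n$ under the Dini condition, and that its dimension is smaller for convex $\mu$-elliptic integrands when $\omega$ decays like a power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, $N\ge1$, and let $F\colon\R^{N\times n}\to\R$ be quasiconvex and of linear growth. This paper is about maps $u\in BV_{loc}(\Omega,\R^N)$ which minimize, up to a controlled error, the functional
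\[
\F(u,U):=\int_UF(Du):=\int_UF(\nabla u)\id x+\int_UF^\infty\Big(\frac{\mathrm dD^su}{\mathrm d|D^su|}\Big)\id|D^su| .
\]
The notation is explained in Section~\ref{sec:pre}.

\begin{df}
We call $u$ an \emph{$\omega$-minimizer} of $\F$ if there is $R_0>0$ such that
\begin{equation}\label{eq:min}
\F(u,B_R)\le\F(v,B_R)+\omega(R)\int_{B_R}(1+|Dv|)
\end{equation}
for all balls $B_R\Subset\Omega$ with $R<R_0$ and all $v\in BV_u(B_R,\R^N)$. The \emph{singular set} $S_u$ is the complement in $\Omega$ of the largest open set on which $u$ is $C^1$.
\end{df}

Put $E(z):=\sqrt{1+|z|^2}-1$. Our assumptions on the integrand are:
\begin{enumerate}[label=(\textbf{H\arabic*}),leftmargin=4em]
\item\label{H1} $|F(z)|\le L(1+|z|)$ for all $z$;
\item\label{H2} for each $m>0$ there is $\ell_m>0$ such that, for $|A|\le m$ and $\varphi\in C_c^\infty(\R^n,\R^N)$,
\[
\int_{\R^n}\big(F(A+\nabla\varphi)-F(A)\big)\id x\ge\ell_m\int_{\R^n}E(\nabla\varphi)\id x;
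\]
\item\label{H3} $F\in C^2(\R^{N\times n})$.
\end{enumerate}
Condition \ref{H2} holds if $F-\ell E$ is quasiconvex for some $\ell>0$ \cite[Lemma 4.1]{GK}. For the gauge $\omega$ we always assume the first of the following conditions, and the second only where stated:
\begin{enumerate}[label=($\boldsymbol\omega$\textbf{\arabic*}),leftmargin=4em]
\item\label{w1} $\omega\colon[0,\infty)\to[0,1]$ is nondecreasing and $\omega(t)\to0$ as $t\to0$;
\item\label{w2} $\omega(t)/t^{2\beta}$ is non-increasing on $(0,\infty)$ for some $\beta\in(0,1)$.
\end{enumerate}

Our starting point is the work of \textsc{Li} \cite{Li}. Its main theorem states that $\Le^n(S_u)=0$ if $F\in C^{2,1}_{loc}$ has linear growth, $F-\ell E$ is quasiconvex, $\omega$ satisfies \ref{w1} and \ref{w2}, and $\int_0^1\omega^{1/4}\id t/t<\infty$. Section 4.7 of that paper sketches a second argument, which needs only $F\in C^2$ and the Dini condition
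\begin{equation}\label{eq:dini}
\int_0^1\frac{\sqrt{\omega(t)}}{t}\id t<\infty
\end{equation}
familiar from superlinear growth \cite{DGG,DK,DGK}. We look for the exact condition. It involves the regularised gauge
\[
\omega_*(t):=\inf_{0<s\le t}\Big(\frac ts\Big)^2\omega(s)=\inf_{0<\lambda\le1}\frac{\omega(\lambda t)}{\lambda^2}.
\]
The function $\omega_*\le\omega$ is nondecreasing and $\omega_*(t)/t^2$ is non-increasing. We have $\omega_*=\omega$ whenever $\omega(t)/t^2$ is non-increasing, in particular under \ref{w2}.

\begin{thm}\label{thm:iff}
Assume \textup{\ref{H1}--\ref{H3}} and \textup{\ref{w1}}. Suppose that $F''$ is bounded or that $\omega(t)/t^2$ is non-increasing. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle\int_0^1\frac{\sqrt{\omega_*(t)}}t\id t<\infty$;
\item $\Le^n(S_u)=0$ for every $\omega$-minimizer $u$ of $\F$ on every open set;
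\item every Lipschitz $\omega$-minimizer of $\F$ on $\R^n$ is $C^1$ on some ball.
\end{enumerate}
\end{thm}

If $\omega(t)=|\log t|^{-a}$ near $0$, the threshold is $a>2$. For irregular gauges, (a) is much weaker than \eqref{eq:dini}. For instance, let $t_1=1$, $t_{k+1}=t_k\exp(-e^{1/t_k})$, and $\omega=t_k^3$ on $(t_{k+1},t_k]$. Then $\omega_*\equiv0$, although $\int_0^1\omega^a\id t/t=\infty$ for every $a>0$.

The implication (a)$\Rightarrow$(b) has a more precise form, which covers every $F$ with \ref{H1}--\ref{H3}. Here $A_{x,r}$ is the mean of $Du$ on $B_r(x)$, and $\E(x,r):=\fint_{B_r(x)}E(Du-A_{x,r})$ is the excess.

\begin{thm}\label{thm:reg}
Assume \textup{\ref{H1}--\ref{H3}} and \textup{\ref{w1}}. Put $\bar\omega:=\omega_*$ if $F''$ is bounded and $\bar\omega:=\omega$ otherwise, and suppose that $\int_0^1\sqrt{\bar\omega}\id t/t<\infty$. Let $u$ be an $\omega$-minimizer of $\F$. Then $x_0\in\Omega\setminus S_u$ if and only if
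\begin{equation}\label{eq:crit}
\sup_i|A_{x_0,\rho_i}|<\infty\quad\text{and}\quad\E(x_0,\rho_i)\to0\qquad\text{for some sequence }\rho_i\to0 .
\end{equation}
In particular $\Le^n(S_u)=0$. For each $\alpha\in(0,1)$, locally in $\Omega\setminus S_u$ the gradient has as modulus of continuity a multiple of
\[
\Lambda_\alpha(\rho):=\rho^\alpha+\int_0^1\min\Big\{1,\Big(\frac\rho t\Big)^\alpha\Big\}\frac{\sqrt{\bar\omega(t)}}t\id t .
\]
\end{thm}

Under \ref{w2}, with $\omega\not\equiv0$ and $\alpha>\beta$, this modulus is comparable to $\int_0^\rho\sqrt\omega\id t/t$, which is optimal (Remark~\ref{rmk:mod}).

For growth exponents $1<p<2$, the second theorem of \cite{Li} asserts partial H\"older continuity of $u$ without any Dini condition; see also \cite{DK,FM}. We show that this has no analogue for linear growth.

\begin{thm}\label{thm:jump}
Assume \textup{\ref{H1}--\ref{H3}}, \textup{\ref{w1}} and \textup{\ref{w2}}. Suppose that for some rank-one matrix $P$ and some $\mu>1+2\beta$,
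\begin{equation}\label{eq:ray}
F''(tP)[P,P]\le Ct^{-\mu}\qquad\text{for }t\ge1 .
\end{equation}
If \eqref{eq:dini} fails, there is a locally bounded $\omega$-minimizer on $\R^n$ which jumps across a dense family of parallel hyperplanes.
\end{thm}

The area integrand $E$ satisfies \eqref{eq:ray} with $\mu=3$, so every $\beta<1$ is allowed. For this integrand and gauges with \ref{w1} and \ref{w2}, either all $\omega$-minimizers are $C^1$ off a closed null set, or some $\omega$-minimizer is continuous on no ball.

Our last result concerns the size of $S_u$. We write $\dim$ for Hausdorff dimension.

\begin{thm}\label{thm:dim}
Assume \textup{\ref{w1}}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $F=E$, let $\omega\not\equiv0$ satisfy \textup{\ref{w2}}, and put $\beta_*:=\limsup_{t\to0}\frac{\log\omega(t)}{2\log t}$. Then there is an $\omega$-minimizer $u\in W^{1,1}_{loc}(\R^n,\R^N)$ with $\dim S_u\ge n-\beta_*$.
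\item Let $F\in C^2$ satisfy \textup{\ref{H1}} and $F''(z)[\xi,\xi]\ge\ell(1+|z|)^{-\mu}|\xi|^2$ for all $z,\xi$, where $\ell>0$ and $\mu>1$. If $\omega(t)\le Ct^{2b}$ for some $b>0$, then every $\omega$-minimizer satisfies
\[
\dim S_u\le n-\frac{2b}{(1+2b)(1+\mu)} .
\]
For local minimizers, $\dim S_u\le n-\frac1{1+\mu}$.
\end{enumerate}
\end{thm}

Logarithmic gauges have $\beta_*=0$. Hence the null set in Theorem~\ref{thm:reg} can have dimension $n$.

\medskip
Partial regularity under quasiconvexity goes back to \textsc{Evans} \cite{Evans}. For $BV$ minimizers it is due to \textsc{Anzellotti} and \textsc{Giaquinta} \cite{AG} in the convex case and to \textsc{Gmeineder} and \textsc{Kristensen} \cite{GK} in the quasiconvex case; see \cite{ILR} for general differential constraints. The study of $\omega$-minimizers of non-parametric integrals began with \textsc{Anzellotti} \cite{Anz}. The part of Theorem~\ref{thm:reg} with $\bar\omega=\omega$ is, under \ref{w2}, essentially the statement sketched in \cite[\S4.7]{Li}. To our knowledge, the replacement of $\omega$ by $\omega_*$, the converse in Theorem~\ref{thm:iff}, and Theorems~\ref{thm:jump} and~\ref{thm:dim} are new.

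For quasiconvex integrands, \textsc{Kristensen} and \textsc{Mingione} \cite{KM07} proved $\dim S_u<n$ for Lipschitz minimizers. \textsc{De Filippis, Kristensen, Mingione} and \textsc{Strong} \cite{DKMS} recently removed the Lipschitz assumption for growth $p\ge2$. For convex problems on $BV$, \textsc{Beck, Gmeineder} and \textsc{Sch\"affner} \cite{BGS} derive dimension bounds from Sobolev regularity, in a restricted range of $\mu$. Theorem~\ref{thm:dim}(b) holds for all $\mu$, including the range $\mu>3$ in which minimizers can jump, as \textsc{Gmeineder} \cite{Gm} has shown.

\medskip
The main point in the proof of Theorem~\ref{thm:reg} is the passage from $\omega$ to $\omega_*$. A partition of unity improves the Euler--Lagrange inequality so that its error is $\sqrt{\omega_*}$. The Caccioppoli inequality still carries the error $\omega$, which need not be summable over scales. We therefore use it only to keep the excess small, as \textsc{Foss} and \textsc{Mingione} \cite{FM} do. A stopping argument then shows that large values of $Du$ and the singular part $D^su$ carry a negligible fraction of the excess. The remainder is controlled by a weak type estimate for the linearised system. The principle that extremals with gradients of small mean oscillation behave like minimizers is known from \textsc{Kristensen} and \textsc{Taheri} \cite{KT} and \textsc{Irving} \cite{Irv}. Here such smallness is available only up to a stopping scale, and $Du$ is a measure.

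Our examples depend on one variable. Their slopes drift slowly, like the functions used by \textsc{Spanne} \cite{Sp} in the study of mean oscillation. Related constructions are the spirals mentioned by \textsc{David} \cite[\S13.22]{David} and the one-dimensional minimizer of \textsc{Gratwick} and \textsc{Preiss} \cite{GP}. The proof of Theorem~\ref{thm:dim}(b) borrows from \cite{KM05} the idea of using almost minimality at an intermediate scale.

Two questions are not settled here. We do not know whether (a) implies (b) in Theorem~\ref{thm:iff} when $F''$ is unbounded and $\omega$ is irregular at the same time. Nor do we know whether a bound as in Theorem~\ref{thm:dim}(b) holds without convexity.

\medskip
Section~\ref{sec:pre} collects notation and a linear estimate. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}. Section~\ref{sec:ex} completes the proof of Theorem~\ref{thm:iff} and proves Theorem~\ref{thm:jump}. Section~\ref{sec:dim} contains the proof of Theorem~\ref{thm:dim}.

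\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Balls are open, and $|U|=\Le^n(U)$. We write $Du=\nabla u\,\Le^n+D^su$ and $\mm:=\Le^n+|Du|$. For a Lipschitz function $G$, put $G^\infty(z):=\limsup_{t\to\infty}G(tz)/t$. The measure $G(Du)$ is defined like $F(Du)$, and $Du-A$ means $Du-A\Le^n$. The class $BV_u(B,\R^N)$ consists of those $v\in BV(B,\R^N)$ for which the extension of $v-u$ by zero has no derivative on $\partial B$. For such $v$ we have $Dv(B)=Du(B)$.

We use the elementary inequalities
\begin{equation}\label{eq:E}
\begin{gathered}
\tfrac13\min\{|z|,|z|^2\}\le E(z)\le\min\{|z|,|z|^2\},\\
E(z+w)\le2E(z)+2E(w),\qquad E(tz)\le t^2E(z)\quad(t\ge1).
\end{gathered}
\end{equation}
Together with Jensen's inequality they give, for every matrix $A$,
\begin{equation}\label{eq:mean}
\E(x,r)\le4\fint_{B_r(x)}E(Du-A),\qquad\fint_{B_r(x)}|Du-A_{x,r}|\le\sqrt{3\E(x,r)},
\end{equation}
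the second provided $\E(x,r)\le1$. With the same proviso for the second inequality, if $B_\rho(y)\subset B_r(x)$ then
\begin{equation}\label{eq:nest}
\E(y,\rho)\le4(r/\rho)^n\E(x,r),\qquad|A_{y,\rho}-A_{x,r}|\le(r/\rho)^n\sqrt{3\E(x,r)}.
\end{equation}

\subsection{The integrand}
Assume \ref{H1}--\ref{H3}. Then $F$ is quasiconvex, hence rank-one convex, hence globally Lipschitz. Put $F_A(z):=F(A+z)-F(A)-F'(A)\cdot z$. For $|A|\le m$ there is $C=C(F,m)$ such that
\begin{equation}\label{eq:F}
\begin{gathered}
|F_A(z)|\le CE(z),\qquad|F'(A+z)-F'(A)|\le C|z|,\\
F''(A)[\eta\otimes\xi,\eta\otimes\xi]\ge\ell_m|\eta|^2|\xi|^2 .
\end{gathered}
\end{equation}
The first two bounds follow by treating $|z|\le1$ and $|z|>1$ separately. The third is the Legendre--Hadamard condition for $F_A-\ell_mE$, which is quasiconvex at $0$.

We need the following continuity theorem (\cite[Theorem 4]{KR}; see also \cite[\S2.3]{Li}). Let $G$ be rank-one convex with linear growth, and let $U$ be a bounded Lipschitz domain. If $v_j\to v$ in $L^1(U)$ and $\int_UE(Dv_j)\to\int_UE(Dv)$, then $\int_UG(Dv_j)\to\int_UG(Dv)$. The theorem applies to the mollifications of $v\in BV_{loc}(\R^n,\R^N)$ when $|Dv|(\partial U)=0$. It therefore extends \ref{H2} to
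\begin{equation}\label{eq:qc}
\ell_m\int E(D\varphi)\le\int F_A(D\varphi)\qquad\text{for }|A|\le m\text{ and compactly supported }\varphi\in BV .
\end{equation}
In the same way, the periodic form of quasiconvexity gives, for an open cube $Q$,
\begin{equation}\label{eq:per}
\int_QF(A+D\varphi)\ge|Q|F(A)\qquad\text{if $\varphi\in BV_{loc}$ is $Q$-periodic and }|D\varphi|(\partial Q)=0 .
\end{equation}

\subsection{An estimate for elliptic systems}
From now on $q:=1+\frac1n$.

\begin{lem}\label{lem:lin}
Let $\A=F''(A)$ with $|A|\le m$, and let $B=B_{1/2}(0)$. Suppose that $v\in BV(B,\R^N)$ satisfies $\Div(\A Dv)=\Div(G_1+G_2)$ in $B$, where $G_1\in L^2(B)$ and $G_2$ is a measure of finite total variation $\|G_2\|$. Then $v=h+w$ with $h\in C^\infty(B,\R^N)$ and
\begin{align*}
\sup_{B_{1/4}}\big(|\nabla h|+|\nabla^2h|\big)&\le C\big(\|v\|_{L^1}+\|G_1\|_{L^2}+\|G_2\|\big),\\
\int_BE(w)\id x&\le C\big(\|G_1\|_{L^2}^2+\|G_2\|^q\big),\\
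\int_B\min\{|\nabla w|^2,1\}\id x&\le C\big(\|G_1\|_{L^2}^2+\|G_2\|\big),
\end{align*}
where $C=C(n,N,F,m)$.
\end{lem}

\begin{proof}
Extend $G_1,G_2$ by zero. The first derivatives of the fundamental solution of $\Div\A\nabla$ form a kernel $K$ with $|K(x)|\le C|x|^{1-n}$ and $\Div\A\nabla(K*G)=\Div G$. The operator $\mathcal TG:=\nabla(K*G)$ is a Fourier multiplier whose symbol is $0$-homogeneous and smooth away from the origin. Thus it is bounded on $L^2$ and of weak type $(1,1)$ \cite[Chapters II and III]{Stein}.

Put $w_i:=K*G_i$, $w:=w_1+w_2$ and $h:=v-w$. Since $q<\frac n{n-1}$, Young's inequality gives $\|w_1\|_{L^2(B)}\le C\|G_1\|_{L^2}$ and $\|w_2\|_{L^q(B)}\le C\|G_2\|$. The second estimate follows from $E(w)\le2|w_1|^2+2|w_2|^q$. The map $h\in L^1(B)$ solves $\Div\A\nabla h=0$ in distributions. So it is smooth, and the usual interior estimates give the first bound.

In particular $w\in BV_{loc}(B)$. Denote mollification by a superscript $\eps$. Then $\nabla w^\eps=\mathcal TG_1^\eps+\mathcal TG_2^\eps$ tends to $\nabla w$ a.e.\ in $B$, and
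\[
\int\min\{|\mathcal TG_2^\eps|^2,1\}\id x=\int_0^12t\,\big|\{|\mathcal TG_2^\eps|>t\}\big|\id t\le C\|G_2\| .
\]
The $L^2$ bound for $\mathcal TG_1^\eps$ and Fatou's lemma give the third estimate.
\end{proof}

\section{Partial regularity for $Du$}\label{sec:reg}

In this section $F$ satisfies \ref{H1}--\ref{H3}, $\omega$ satisfies \ref{w1}, $u$ is an $\omega$-minimizer, and $\bar\omega$ is as in Theorem~\ref{thm:reg}. A ball is \emph{admissible} if it is compactly contained in $\Omega$ and its radius is less than $R_0$. Unless indicated otherwise, constants depend only on $n,N,F$ and $m$.

\subsection{Caccioppoli-type inequality}
The first lemma is standard (see \cite{Evans}, \cite[Proposition 4.3]{GK}, \cite[\S4.1]{Li}). We check it under our hypotheses.

\begin{lem}\label{lem:cacc}
If $B_R$ is admissible and $a$ is affine with $\nabla a=A$, $|A|\le m$, then
\[
\fint_{B_{R/2}}E(Du-A)\le C\fint_{B_R}E\Big(\frac{u-a}R\Big)\id x+C\omega(R).
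\]
\end{lem}

\begin{proof}
For $R/2\le t<s\le R$, take $\zeta\in C_c^\infty(B_s,[0,1])$ with $\zeta=1$ on $B_t$ and $|\nabla\zeta|\le2/(s-t)$. Put $\tilde u:=u-a$, $\varphi:=\zeta\tilde u$ and $\chi:=(1-\zeta)\tilde u$. We test \eqref{eq:min} with $a+\chi$, and use $D\varphi(B_s)=0$ and $|z|\le1+3E(z)$. This gives
\[
\int_{B_s}F_A(D\tilde u)\le\int_{B_s}F_A(D\chi)+C\int_{B_s}E(D\chi)+C\omega(R)R^n .
\]
On $B_t$ we have $D\varphi=D\tilde u$ and $D\chi=0$. Hence \eqref{eq:qc}, \eqref{eq:F} and \eqref{eq:E} yield
\begin{align*}
\ell_m\int_{B_t}E(D\tilde u)&\le\int_{B_s}F_A(D\varphi)\le C\int_{B_s\setminus B_t}\big(E(D\varphi)+E(D\tilde u)+E(D\chi)\big)+C\omega(R)R^n\\
&\le C\int_{B_s\setminus B_t}E(D\tilde u)+\frac{CR^2}{(s-t)^2}\int_{B_R}E\Big(\frac{\tilde u}R\Big)\id x+C\omega(R)R^n .
\end{align*}
Hole-filling and the iteration lemma \cite[Lemma 6.1]{Giusti} finish the proof.
\end{proof}

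\subsection{Euler--Lagrange inequality}
The gauge $\omega_*$ enters at this point.

\begin{lem}\label{lem:EL}
Let $B_r=B_r(x_0)$ be admissible, $A:=A_{x_0,r}$, $|A|\le m$ and $\E(x_0,r)\le1$. Put $Z:=\{x\in B_r:|\nabla u-A|>1\}$. Then there are matrix fields $H_1,H_2$ on $B_{r/2}$ such that
\[
\Div F'(\nabla u)=\Div(H_1+H_2)\ \text{ in }B_{r/2},\qquad\int_{B_{r/2}}|H_1|^2\id x\le Cr^n\bar\omega(r),\qquad|H_2|\le C\mathbf 1_Z .
\]
\end{lem}

\begin{proof}
Write $\Gamma(\varphi):=\int F'(\nabla u)\cdot\nabla\varphi\id x$. By \eqref{eq:F} and the Lipschitz continuity of $F$, at almost every point of $B_r$ and for all $\xi$,
\[
F(\nabla u+\xi)-F(\nabla u)-F'(\nabla u)\cdot\xi\le C|\xi|^2+C\mathbf 1_Z|\xi| .
\]
Let $B_s(y)\subset B_r$, $\varphi\in C^1_c(B_s(y),\R^N)$ and $t\in\R$. The map $u+t\varphi$ has the same singular part as $u$. Since $\omega(s)|t\nabla\varphi|\le\omega(s)+t^2|\nabla\varphi|^2$, inequality \eqref{eq:min} gives
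\[
0\le t\,\Gamma(\varphi)+Ct^2\|\nabla\varphi\|_{L^2}^2+C|t|\int_Z|\nabla\varphi|\id x+2\omega(s)\mm(B_s(y)).
\]
Optimising in $t$, we obtain
\begin{equation}\label{eq:EL1}
|\Gamma(\varphi)|\le C\sqrt{\omega(s)\mm(B_s(y))}\,\|\nabla\varphi\|_{L^2}+C\int_Z|\nabla\varphi|\id x .
\end{equation}
If $F''$ is bounded, all the terms involving $Z$ can be omitted. We claim that
\begin{equation}\label{eq:EL2}
|\Gamma(\varphi)|\le C\sqrt{r^n\bar\omega(r)}\,\|\nabla\varphi\|_{L^2}+C\int_Z|\nabla\varphi|\id x\qquad\text{for }\varphi\in C_c^1(B_{r/2},\R^N).
\end{equation}
Note that $\mm(B_r)\le Cr^n$ by \eqref{eq:mean}. If $F''$ is unbounded, \eqref{eq:EL2} is therefore \eqref{eq:EL1} for the ball $B_r$.

Let $F''$ be bounded and $0<s\le r/4$. Choose balls $B_s(y_i)\subset B_r$ with overlap at most $C(n)$, and functions $\zeta_i\in C_c^\infty(B_s(y_i),[0,1])$ with $|\nabla\zeta_i|\le C/s$ and $\sum\zeta_i=1$ on $B_{r/2}$. Apply \eqref{eq:EL1} to each $\zeta_i\varphi$ and sum. The Cauchy--Schwarz and Poincar\'e inequalities give
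\[
|\Gamma(\varphi)|\le C\sqrt{\omega(s)\mm(B_r)}\,\big(\|\nabla\varphi\|_{L^2}+s^{-1}\|\varphi\|_{L^2}\big)\le Cr^{n/2}\,\frac rs\sqrt{\omega(s)}\,\|\nabla\varphi\|_{L^2}.
\]
The infimum of $\frac rs\sqrt{\omega(s)}$ over $s\le r/4$ equals $4\sqrt{\omega_*(r/4)}\le4\sqrt{\omega_*(r)}$. This proves \eqref{eq:EL2}.

Finally, regard $\Gamma$ as a functional on the pairs $(\nabla\varphi,\nabla\varphi|_Z)\in L^2(B_{r/2})\times L^1(Z\cap B_{r/2})$. By the Hahn--Banach theorem it extends to the whole product with the bound \eqref{eq:EL2}. The extension is represented by a pair $(H_1,H_2)$ with the stated properties.
\end{proof}

\subsection{Harmonic approximation}
Fix an admissible ball $B_r(x_0)$ with $A:=A_{x_0,r}$ and $|A|\le m$. For $\delta\in(0,1)$ define the \emph{tail measure} and a modulus of continuity of $F''$ by
\begin{align*}
T_\delta&:=|\nabla u-A|\,\mathbf 1_{\{|\nabla u-A|>\delta\}}\Le^n+|D^su|,\\
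\nu(\delta)&:=\sup\big\{|F''(z)-F''(z')|:\ |z|,|z'|\le m+1,\ |z-z'|\le\delta\big\}.
\end{align*}
By \eqref{eq:E}, $T_\delta\le3\delta^{-1}E(Du-A)$. In Lemma~\ref{lem:har} and in the proofs of Propositions~\ref{prop:dec1} and~\ref{prop:dec2}, we replace $u$ by $u(x_0+r\,\cdot)/r$, so that the ball becomes $B_1$. There we write $\E,\omega,\bar\omega$ for the numbers $\E(x_0,r),\omega(r),\bar\omega(r)$, and we set $a(x):=u_{B_1}+Ax$.

\begin{lem}\label{lem:har}
If $\E\le\delta^2$, then $u=a+h+w$ in $B_{1/2}$, where $h$ is smooth and, with $C$ independent of $\delta$,
\begin{align}
\sup_{B_{1/4}}\big(|\nabla h|^2+|\nabla^2h|^2\big)&\le C(\E+\bar\omega),\label{eq:h}\\
\int_{B_{1/2}}E(w)\id x&\le C\big(\nu(\delta)^2\E+\bar\omega+(\E/\delta)^q\big),\label{eq:w0}\\
\int_{B_{1/2}}\min\{|\nabla w|^2,1\}\id x&\le C\big(\nu(\delta)^2\E+\bar\omega+T_\delta(B_{1/2})\big).\label{eq:w1}
\end{align}
\end{lem}

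\begin{proof}
Let $\A:=F''(A)$ and $G_0:=\A(\nabla u-A)-F'(\nabla u)+F'(A)$. By Lemma~\ref{lem:EL}, we have $\Div(\A D(u-a))=\Div(G_1+G_2)$ in $B_{1/2}$, where
\[
G_1:=G_0\mathbf 1_{\{|\nabla u-A|\le\delta\}}+H_1,\qquad G_2:=\big(G_0\mathbf 1_{\{|\nabla u-A|>\delta\}}+H_2\big)\Le^n+\A D^su .
\]
We have $|G_0|\le\nu(\delta)|\nabla u-A|$ where $|\nabla u-A|\le\delta$, and $|G_0|\le C|\nabla u-A|$ everywhere by \eqref{eq:F}. Hence
\[
\|G_1\|_{L^2}^2\le C\big(\nu(\delta)^2\E+\bar\omega\big),\qquad\|G_2\|\le CT_\delta(B_{1/2})\le C\E/\delta\le C\sqrt\E .
\]
Moreover $\|u-a\|_{L^1(B_1)}\le C\sqrt\E$ by Poincar\'e's inequality and \eqref{eq:mean}. Now apply Lemma~\ref{lem:lin}.
\end{proof}

\subsection{Excess decay estimate}

\begin{prop}\label{prop:dec1}
For $m>0$ and $\alpha\in(0,1)$ there are $\tau\in(0,\frac18)$, $\eps\in(0,1)$ and $C$, depending on $n,N,F,m,\alpha$, with the following property. If $B_r(x_0)$ is admissible and
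\begin{equation}\label{eq:small}
|A_{x_0,r}|\le m,\qquad\E(x_0,r)+\omega(r)\le\eps,
\end{equation}
then $\E(x_0,\tau r)\le\tau^{2\alpha}\E(x_0,r)+C\omega(r)$.
\end{prop}

\begin{proof}
Let $\eps\le\delta^2$ and apply Lemma~\ref{lem:har}. Let $a_1$ be the first-order Taylor polynomial of $h$ at $0$. By \eqref{eq:h} and $\bar\omega\le\omega$, we have $|\nabla a_1|\le1$ for small $\eps$, and $|h-a_1|\le C\tau^2\sqrt{\E+\omega}$ on $B_{2\tau}$. We use \eqref{eq:mean}, Lemma~\ref{lem:cacc} on $B_{2\tau}$ with the affine map $a+a_1$, and \eqref{eq:w0}:
\begin{align*}
\E(0,\tau)&\le C\fint_{B_{2\tau}}E\Big(\frac{h-a_1+w}{2\tau}\Big)\id x+C\omega\\
&\le C\Big(\tau^2+\tau^{-n-2}\nu(\delta)^2+\tau^{-n-2}\delta^{-q}\eps^{q-1}\Big)\E+C\tau^{-n-2}\omega .
\end{align*}
Choose first $\tau$, then $\delta$, then $\eps$, so that the coefficient of $\E$ is at most $\tau^{2\alpha}$.
\end{proof}

\subsection{Improvement of the decay estimate}
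The next lemma improves the trivial bound for $T_\delta$ by a small factor. It uses no Dini condition.

\begin{lem}\label{lem:tail}
For $m>0$ and $\delta\in(0,1)$ there is $\eps_\delta>0$ with the following property. If $B_r(x_0)$ is admissible, $|A_{x_0,r}|\le m$ and $\sigma:=\E(x_0,r)+\omega(r)\le\eps_\delta$, then
\[
T_\delta(B_{r/2}(x_0))\le C\delta^{-3}\sigma\,r^n\E(x_0,r),
\]
with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
Let $\tau_0,\eps_0,C_0$ be given by Proposition~\ref{prop:dec1} for $m+1$ and $\alpha=\frac12$. Put $M:=\max\{2^{n+2},2C_0\}$, and choose $\eps_\delta$ so that $(M+1)\eps_\delta\le\eps_0$ and $2^n\sqrt{3\eps_\delta}\le\delta/2$. Let $A:=A_{x_0,r}$ and $r_k:=\tau_0^kr/2$. For $x\in B_{r/2}(x_0)$, \eqref{eq:nest} gives
\[
\E(x,r_0)\le M\sigma,\qquad|A_{x,r_0}-A|\le\delta/2 .
\]

Let $Y$ be the set of $x\in B_{r/2}(x_0)$ such that $|A_{x,r_k}-A|>\delta/2$ for some $k$. As $\rho\to0$, we have $A_{x,\rho}\to\nabla u(x)$ for $\Le^n$-a.e.\ $x$, and $|A_{x,\rho}|\to\infty$ for $|D^su|$-a.e.\ $x$, by differentiation of measures \cite[Theorem 2.22]{AFP}. So the restriction of $T_\delta$ to $B_{r/2}(x_0)$ is concentrated on $Y$.

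Fix $x\in Y$ and let $k\ge1$ be the first such index. Put $B^x:=B_{r_k}(x)$ and $\hat B^x:=B_{r_{k-1}}(x)$. For $j<k$ we have $|A_{x,r_j}|\le m+1$. Since $\tau_0M+C_0\le M$, Proposition~\ref{prop:dec1} and induction give $\E(x,r_{k-1})\le M\sigma$. The matrix $\hat A:=A_{x,r_{k-1}}$ satisfies $|\hat A-A|\le\delta/2$. Where $|\nabla u-A|>\delta$, we thus have $|\nabla u-\hat A|\ge\delta/2$ and
\[
|\nabla u-A|\le2|\nabla u-\hat A|\le12\delta^{-1}E(\nabla u-\hat A).
\]
Consequently $T_\delta(\hat B^x)\le12\delta^{-1}M\sigma|\hat B^x|$. On the other hand, Jensen's inequality and the choice of $k$ give
\[
\int_{B^x}E(Du-A)\ge E(A_{x,r_k}-A)\,|B^x|\ge\frac{\delta^2}{12}\tau_0^n|\hat B^x| .
\]
Therefore $T_\delta(\hat B^x)\le C\delta^{-3}\sigma\int_{B^x}E(Du-A)$.

By Vitali's covering lemma, there are countably many disjoint balls $B^{x_i}\subset B_r(x_0)$ whose fivefold enlargements cover $Y$. These enlargements lie in $\hat B^{x_i}$, because $\tau_0<\frac18$. Summing over $i$ proves the lemma.
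\end{proof}

\begin{prop}\label{prop:dec2}
For $m>0$ and $\alpha\in(0,1)$ there are $\tau\in(0,\frac18)$, $\eps\in(0,1)$ and $C$, depending on $n,N,F,m,\alpha$, such that on every admissible ball satisfying \eqref{eq:small},
\[
\E(x_0,\tau r)\le\tau^{2\alpha}\E(x_0,r)+C\bar\omega(r).
\]
\end{prop}

\begin{proof}
Let $\delta\le\frac12$ and apply Lemma~\ref{lem:har}. Take $\eps\le\min\{\delta^2,\eps_\delta\}$ so small that \eqref{eq:h} gives $|\nabla h(0)|\le\delta$, and put $A':=A+\nabla h(0)$. Where $|\nabla u-A|\le\delta$, we have $|\nabla u-A'|\le1$, and so
\[
E(\nabla u-A')\le\min\{|\nabla u-A'|^2,1\}\le2|\nabla h-\nabla h(0)|^2+2\min\{|\nabla w|^2,1\}.
\]
Where $|\nabla u-A|>\delta$, we have $E(\nabla u-A')\le2|\nabla u-A|$. This part and the singular part of $E(Du-A')$ are together at most $2T_\delta$. Hence \eqref{eq:mean}, \eqref{eq:h}, \eqref{eq:w1} and Lemma~\ref{lem:tail} give
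\begin{align*}
\E(0,\tau)&\le C\tau^2(\E+\bar\omega)+C\tau^{-n}\big(\nu(\delta)^2\E+\bar\omega+T_\delta(B_{1/2})\big)\\
&\le C\big(\tau^2+\tau^{-n}\nu(\delta)^2+\tau^{-n}\delta^{-3}\eps\big)\E+C\tau^{-n}\bar\omega .
\end{align*}
Choose $\tau$, $\delta$ and $\eps$ in this order.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Condition \eqref{eq:crit} holds at every point outside $S_u$. By differentiation of measures, it also holds at almost every point of $\Omega$. Suppose that it holds at $x_0$. Fix $\alpha$, put $m:=2+\sup_i|A_{x_0,\rho_i}|$, and take $\tau,\eps$ from Proposition~\ref{prop:dec2}. Let $r:=\rho_i/2$ with $i$ large, let $x\in B_r(x_0)$, and set
\[
r_k:=\tau^kr,\qquad e_k:=\sqrt{\E(x,r_k)},\qquad b_k:=\sqrt{\bar\omega(r_k)} .
\]
By \eqref{eq:nest}, $|A_{x,r}|\le m-1$ for large $i$, and $e_0\to0$ as $i\to\infty$, uniformly in $x$. The intervals $(r_k,2r_k)$ are disjoint and $\bar\omega$ is nondecreasing. So $\sum b_k\le C\int_0^{2r}\sqrt{\bar\omega}\id t/t$, which also tends to $0$.

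If \eqref{eq:small} holds for $B_{r_0}(x),\dots,B_{r_k}(x)$, then
\begin{equation}\label{eq:rec}
e_{j+1}\le\tau^\alpha e_j+Cb_j
\end{equation}
for $j\le k$. Summing and using \eqref{eq:nest}, we get
\[
\sum_{j\le k+1}e_j+|A_{x,r_{k+1}}-A_{x,r}|\le C\Big(e_0+\sum_{j\ge0}b_j\Big),
\]
with $C$ independent of $k$. We fix $i$ so large that this bound implies \eqref{eq:small} for $B_{r_{k+1}}(x)$. By induction, \eqref{eq:rec} holds for all $j$. Allowing constants to depend on $r$ and $\alpha$, we deduce
\[
\sum_{j\ge k}e_j\le C\tau^{\alpha k}e_0+C\sum_{j\ge0}\min\{1,\tau^{\alpha(k-j)}\}\,b_j\le C\Lambda_\alpha(r_k).
\]
Note that $\Lambda_\alpha(\rho)\to0$ as $\rho\to0$, by dominated convergence, and that $\Lambda_\alpha(\rho)/\rho^\alpha$ is non-increasing. Thus $A(x):=\lim_kA_{x,r_k}$ exists, and by \eqref{eq:mean} and \eqref{eq:nest},
\[
\fint_{B_\rho(x)}|Du-A(x)|\le C\Lambda_\alpha(\rho)\qquad\text{for all }x\in B_r(x_0),\ 0<\rho\le r .
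\]
In particular $|Du|$ has finite upper density at each point of $B_r(x_0)$. Hence $D^su=0$ and $\nabla u=A(\cdot)$ a.e.\ there. For $x,y\in B_r(x_0)$ with $\rho:=|x-y|\le r/2$, the inclusion $B_\rho(x)\subset B_{2\rho}(y)$ gives $|A(x)-A(y)|\le C\Lambda_\alpha(\rho)$. So $u$ is $C^1$ near $x_0$, with the stated modulus.
\end{proof}

\begin{rmk}
Suppose that an $\omega$-minimizer also solves $\Div F'(\nabla u)=0$. Then $H_1=H_2=0$ is allowed in Lemma~\ref{lem:EL}, and the proof works with $\bar\omega=0$. Such a map is therefore $C^{1,\alpha}_{loc}$ off a relatively closed null set, for all $\alpha<1$, under \ref{H1}--\ref{H3} and \ref{w1} alone.
\end{rmk}

\section{Failure of partial regularity}\label{sec:ex}

In this section $F$ satisfies \ref{H1}--\ref{H3}. We fix a rank-one matrix $P$. After normalising and rotating coordinates, we may assume $P=\eta\otimes e_1$ with $|\eta|=1$. The function $g(t):=F(tP)$ is convex, and we put $g_k(t):=g(k+t)-g(k)-g'(k)t$. All examples have the form
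\begin{equation}\label{eq:1d}
u(x)=f(x_1)\eta,\qquad f\in BV_{loc}(\R),
\end{equation}
and satisfy \eqref{eq:min} on balls of every radius. We also fix an enumeration $(q_j)_{j\ge1}$ of $\mathbb Q$.

\subsection{Maps of one variable}

\begin{lem}\label{lem:1d}
Let $u$ be as in \eqref{eq:1d}, let $B=B_R(x_0)$, and let $I=(c-R,c+R)$ with $c=x_0\cdot e_1$. Then for all $v\in BV_u(B,\R^N)$ and $k\in\R$,
\[
\F(u,B)-\F(v,B)\le(2R)^{n-1}\int_Ig_k(Df-k).
\]
\end{lem}

\begin{proof}
Let $Q:=x_0+(-R,R)^n$ and $\bar k:=Df(I)/(2R)$. Extend $v$ to $Q$ by $u$, so that $Dv=Du$ on $Q\setminus B$. The traces of $v(x)-\bar kPx$ on opposite faces of $Q$ agree, since this is true for $u(x)-\bar kPx$. Its periodic extension therefore has no derivative on $\partial Q$, and \eqref{eq:per} gives $\F(v,Q)\ge|Q|g(\bar k)$. Hence
\[
\F(u,B)-\F(v,B)=\F(u,Q)-\F(v,Q)\le(2R)^{n-1}\Big(\int_Ig(Df)-2R\,g(\bar k)\Big).
\]
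It remains to use $g(\bar k)\ge g(k)+g'(k)(\bar k-k)$.
\end{proof}

\begin{lem}\label{lem:log}
Let $\psi\ge0$ be nondecreasing on $(0,\infty)$, with $\psi(t)/t$ non-increasing. Let $\Theta$ be locally Lipschitz on $(0,\infty)$ with $|\Theta'(t)|\le\psi(t)/t$ a.e., and let $\gamma\in[0,1)$. Then for $I=(c-R,c+R)$ and $d:=|c|+R$,
\[
\int_I\big|\Theta(|s|)-\Theta(d)\big|^2\Big(\frac d{|s|}\Big)^\gamma\id s\le C_\gamma R\,\psi(R)^2 .
\]
\end{lem}

\begin{proof}
If $|c|\ge2R$, then every $s\in I$ satisfies $R\le|s|\le d\le3|s|$ and $d-|s|\le2R$. Thus $|\Theta(|s|)-\Theta(d)|\le2\psi(R)$. If $|c|<2R$, then $d<3R$ and $|\Theta(|s|)-\Theta(d)|\le3\psi(R)\log(d/|s|)$. The claim follows because $I\subset(-d,d)$ and $\int_0^1t^{-\gamma}\log^2t\id t<\infty$.
\end{proof}

\subsection{Necessity of the condition}

\begin{prop}\label{prop:lip}
If $\omega$ satisfies \textup{\ref{w1}} and $\int_0^1\sqrt{\omega_*}\id t/t=\infty$, then there is a Lipschitz $\omega$-minimizer on $\R^n$ with $S_u=\R^n$.
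\end{prop}

\begin{proof}
Put $\psi:=\sqrt{\omega_*}$. For $\eps\in(0,1)$ define $f$ by $f(0)=0$ and
\[
f'(s):=\eps\sum_{j\ge1}4^{-j}\Theta(|s-q_j|),\qquad\Theta(r):=\sin\Big(\int_{\min\{r,1\}}^1\frac{\psi(t)}t\id t\Big).
\]
Given $I=(c-R,c+R)$, let $k:=\eps\sum_j4^{-j}\Theta(|c-q_j|+R)$. Since $|f'|,|k|\le1$, we have $g_k(f'-k)\le C|f'-k|^2$. Minkowski's inequality and Lemma~\ref{lem:log} with $\gamma=0$ give
\[
\int_Ig_k(f'-k)\id s\le C\eps^2R\,\omega_*(R)\le C\eps^2R\,\omega(R).
\]
By Lemma~\ref{lem:1d}, $\F(u,B_R)-\F(v,B_R)\le\omega(R)|B_R|$ if $\eps$ is small. So $u$ is an $\omega$-minimizer.

Because the integral diverges, the $j$th term of $f'$ has essential oscillation $2\eps4^{-j}$ in every neighbourhood of $q_j$. The earlier terms are continuous at $q_j$, and the sum of the later ones has modulus at most $\eps4^{-j}/3$. Hence $f'$ agrees a.e.\ with a continuous function on no interval.
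\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Under either alternative we have $\bar\omega=\omega_*$, so Theorem~\ref{thm:reg} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and Proposition~\ref{prop:lip} gives (c)$\Rightarrow$(a).
\end{proof}

\begin{rmk}\label{rmk:mod}
Suppose that $\int_0^1\psi\id t/t<\infty$, where $\psi=\sqrt{\omega_*}$. The same argument shows that $f'(s)=\eps\int_0^{\min\{|s|,1\}}\psi\id t/t$ defines a $C^1$ $\omega$-minimizer for small $\eps$. Its gradient has no better modulus of continuity than $\int_0^\rho\psi\id t/t$. Under \ref{w2}, with $\omega\not\equiv0$, $\alpha>\beta$ and $\rho\le1$, we have
\[
\rho^\alpha\le\frac{\psi(\rho)}{\psi(1)},\qquad\rho^\alpha\int_\rho^1\frac{\psi(t)}{t^{1+\alpha}}\id t\le\frac{\psi(\rho)}{\alpha-\beta},\qquad\psi(\rho)\le\beta\int_0^\rho\frac{\psi(t)}t\id t .
\]
In this case the modulus $\Lambda_\alpha$ is therefore sharp up to a constant.
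\end{rmk}

\subsection{Dense jump sets}
We now assume the hypotheses of Theorem~\ref{thm:jump}, and that \eqref{eq:dini} fails. By \ref{w1} and \ref{w2}, $\psi:=\sqrt\omega$ is positive and continuous on $(0,\infty)$. Since $1+2\beta<3$, we may decrease $\mu$ so that $\mu\le3$. Put
\[
\kappa:=\frac{\mu-1}2\in(0,1],\qquad\gamma:=\frac{1+2\beta}\mu\in(0,1).
\]
The inequality $\mu>1+2\beta$ implies $\gamma\kappa\ge\beta$.

For $t\ge k\ge1$, \eqref{eq:ray} gives $g_k(t-k)\le C\min\{(t-k)^2k^{-\mu},(t-k)k^{1-\mu}\}$. Hence
\begin{equation}\label{eq:breg}
g_k(t-k)\le C\frac{(t-k)^2}{t\,k^{2\kappa}},\qquad g_k^\infty(1)\le\frac C{k^{2\kappa}} .
\end{equation}
We first construct a single jump of arbitrarily small cost. The divergence of the Dini integral lets the slope become large within an arbitrarily short interval.

\begin{lem}\label{lem:block}
For every $\eps\in(0,\gamma)$ there are $\lambda\colon\R\setminus\{0\}\to[1,\infty)$ and $h\in(0,\eps]$ such that $\int_\R(\lambda-1)\id s\le C\eps$ and, for every $I=(c-R,c+R)$ and $k:=\inf_I\lambda$,
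\begin{equation}\label{eq:block}
\int_I\frac{(\lambda-k)^2}{\lambda\,k^{2\kappa}}\id s+\frac{h\,\mathbf 1_I(0)}{k^{2\kappa}}\le C\eps^2\omega(R)Rk .
\end{equation}
Here $C$ depends only on $\beta$ and $\mu$.
\end{lem}

\begin{proof}
The function $r\mapsto1-\eps\kappa\int_r^\eps\psi\id t/t$ exceeds $\eps\psi(r)/\gamma$ at $r=\eps$, and tends to $-\infty$ as $r\to0$. Let $r_1\in(0,\eps)$ be the largest point where the two are equal. Define
\[
\Theta(r):=\begin{cases}
1,&r\ge\eps,\\
1-\eps\kappa\int_r^\eps\psi(t)\id t/t,&r_1\le r\le\eps,\\
\Theta(r_1)(r/r_1)^{\gamma\kappa},&0<r\le r_1 .
\end{cases}
\]
Then $0<\Theta\le1$ and, almost everywhere,
\begin{equation}\label{eq:Theta}
0\le r\Theta'(r)\le\kappa\min\{\eps\psi(r),\gamma\Theta(r)\}.
\end{equation}
On $(r_1,\eps)$ this follows from the choice of $r_1$. On $(0,r_1)$ it follows from
\[
\gamma\Theta(r)=\eps\psi(r_1)(r/r_1)^{\gamma\kappa}\le\eps\psi(r_1)(r/r_1)^\beta\le\eps\psi(r).
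\]

Put $\lambda(s):=\Theta(|s|)^{-1/\kappa}$. By \eqref{eq:Theta}, $\lambda(s)\le\lambda(d)(d/|s|)^\gamma$ whenever $0<|s|\le d$. Taking $d=\eps$ gives $\int(\lambda-1)\id s\le2\eps/(1-\gamma)$.

Now let $d:=|c|+R$, so that $k=\lambda(d)$ and $k^{-\kappa}=\Theta(d)$. Since $1-y^{1/\kappa}\le(1-y)/\kappa$ for $y\in[0,1]$, we have on $I$
\[
\frac{(\lambda-k)^2}{\lambda\,k^{2\kappa}}=\lambda\Big(1-\frac k\lambda\Big)^2\Theta(d)^2\le\frac k{\kappa^2}\Big(\frac d{|s|}\Big)^\gamma\big(\Theta(d)-\Theta(|s|)\big)^2 .
\]
Lemma~\ref{lem:log}, applied with $\eps\psi$, bounds the integral in \eqref{eq:block}.

If $0\in I$, then $d<2R$ and $k\ge\lambda(2R)$. As $1+2\kappa=\mu$, the second term in \eqref{eq:block} is bounded as required if $h\le\eps^2\inf_{R>0}\omega(R)R\,\lambda(2R)^\mu$. This infimum is positive. Indeed, for $2R\le r_1$ the expression is at least a positive multiple of $R^{2\beta+1-\gamma\mu}=1$, and for $2R\ge r_1$ it is at least $\omega(r_1/2)r_1/2$.
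\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\eps_0\in(0,\gamma)$. Apply Lemma~\ref{lem:block} with $\eps_j:=2^{-j}\eps_0$, and translate by $q_j$, to obtain functions $\lambda_j$ and numbers $h_j>0$. Define an increasing function $f$ by
\[
Df=\lambda\,\Le^1+\sum_jh_j\delta_{q_j},\qquad\lambda:=1+\sum_j(\lambda_j-1)\in L^1_{loc}(\R).
\]
The map $u$ in \eqref{eq:1d} is locally bounded and jumps across every hyperplane $\{x_1=q_j\}$.

Let $B=B_R(x_0)$ and $I$ be as in Lemma~\ref{lem:1d}. Put $k_j:=\inf_I\lambda_j$ and $k:=1+\sum_j(k_j-1)$. Then $k\le\lambda$ a.e.\ on $I$. Since $\lambda\ge\lambda_j$ and $k\ge k_j$ for every $j$,
\[
0\le\frac{\lambda-k}{\sqrt\lambda\,k^\kappa}\le\sum_j\frac{\lambda_j-k_j}{\sqrt{\lambda_j}\,k_j^\kappa}\quad\text{a.e.\ on }I,\qquad\sum_{q_j\in I}\frac{h_j}{k^{2\kappa}}\le\sum_{q_j\in I}\frac{h_j}{k_j^{2\kappa}} .
\]
By \eqref{eq:breg}, Minkowski's inequality and \eqref{eq:block},
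\[
\int_Ig_k(Df-k)\le C\Big(\sum_j\eps_j\Big)^2\omega(R)Rk=C\eps_0^2\,\omega(R)Rk .
\]
Every $v\in BV_u(B,\R^N)$ satisfies $|Dv|(B)\ge|Du(B)|\ge k|B|$. Lemma~\ref{lem:1d} now gives
\[
\F(u,B)-\F(v,B)\le C\eps_0^2\,\omega(R)|Dv|(B).
\]
Since $C$ does not depend on $\eps_0$, we obtain \eqref{eq:min} by taking $\eps_0$ small.
\end{proof}

\section{The size of the singular set}\label{sec:dim}

\subsection{Large singular sets}

\begin{proof}[Proof of Theorem~\ref{thm:dim}\textup{(a)}]
Put $\psi:=\sqrt\omega$. By \ref{w2}, $\psi$ is subadditive and $\psi(t)\ge\psi(1)t^\beta$ on $(0,1]$. In particular $\beta_*\le\beta<1$.

We first find a compact null set $K\subset\R$ such that
\begin{equation}\label{eq:K}
\dim K=1-\beta_*,\qquad1/\psi(\dist(\cdot,K))\in L^1_{loc}(\R).
\end{equation}
Choose $0<d_j<1-\beta_*$ with $d_j\to1-\beta_*$, and $b_j\in(\beta_*,1-d_j)$. Then $\psi(t)\ge c_jt^{b_j}$ on $(0,1]$ for some $c_j>0$. Let $\mathcal C_j\subset[0,1]$ be the symmetric Cantor set with ratio $2^{-1/d_j}$, which has dimension $d_j$. Summing over its gaps shows that $\dist(\cdot,\mathcal C_j)^{-b_j}$ is integrable on $[0,1]$, because $1-b_j>d_j$.

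For $j\ge1$ put $K_j:=2^{-j}+l_j\mathcal C_j$. We take $0<l_j\le2^{-j-1}$ so small that the integral of $1/\psi(\dist(\cdot,K_j))$ over the convex hull of $K_j$ is at most $2^{-j}$. Let $K:=\{0\}\cup\bigcup_jK_j$. The gap between $K_{j+1}$ and $K_j$ contributes at most $C2^{-j(1-\beta)}$ to the integral in \eqref{eq:K}. The integrand is also integrable near the two ends of $K$, since $\beta<1$. This proves \eqref{eq:K}.

Define $\theta(s):=\psi(\dist(s,K))\in[0,1]$ and $f':=\cot\theta\in L^1_{loc}(\R)$. Let $u\in W^{1,1}_{loc}$ be given by \eqref{eq:1d}. Since $f'$ is continuous off $K$ and tends to $\infty$ at each point of $K$, we have $S_u=K\times\R^{n-1}$. This set has dimension $n-\beta_*$.

It remains to check \eqref{eq:min}. Let $B=B_R(x_0)$, $v\in BV_u(B,\R^N)$ and $\theta_0:=\theta(x_0\cdot e_1)$. By subadditivity, $|\theta(x_1)-\theta_0|\le\psi(R)$ on $B$. We have $1+E(z)\ge\sin\theta_0+\cos\theta_0\,P\cdot z$ for all $z$, and $Dv(B)=Du(B)$. Therefore
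\begin{align*}
\F(u,B)-\F(v,B)&\le\int_B\Big(\frac1{\sin\theta}-\sin\theta_0-\cos\theta_0\cot\theta\Big)\id x=\int_B\frac{1-\cos(\theta-\theta_0)}{\sin\theta}\id x\\
&\le\omega(R)\int_B(1+\cot\theta)\id x\le\omega(R)\int_B(1+|Dv|).\qedhere
\end{align*}
\end{proof}

\subsection{Dimension reduction for convex integrands}

\begin{proof}[Proof of Theorem~\ref{thm:dim}\textup{(b)}]
Taylor's formula for $|z|\le1$ and convexity for $|z|>1$ give $F_A(z)\ge c(1+|A|)^{-\mu}E(z)$. Thus \ref{H2} holds and Theorem~\ref{thm:reg} applies. The same bound shows that
\begin{equation}\label{eq:J}
J_h(x):=\fint_{B_h(x)}F(Du)-F(A_{x,h})\ge c(1+|A_{x,h}|)^{-\mu}\E(x,h).
\end{equation}

\emph{Step 1: an integral bound for $J_h$.} Let $h\le s<R_0$ and $B_{2s}=B_{2s}(y)\Subset\Omega$. Take $\zeta\in C_c^1(B_s,[0,1])$ with $\zeta=1$ on $B_{s/2}$ and $|\nabla\zeta|\le C/s$. The averages $u_h(x):=\fint_{B_h(x)}u$ satisfy $\nabla u_h(x)=A_{x,h}$ a.e., and $\int_{B_s}|u_h-u|\id x\le h|Du|(B_{2s})$. For $v:=u+\zeta(u_h-u)$ we have
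\[
Dv=(1-\zeta)Du+\big(\zeta\nabla u_h+(u_h-u)\otimes\nabla\zeta\big)\Le^n .
\]
Since $F$ is convex and Lipschitz, \eqref{eq:min} gives
\[
\int\zeta F(Du)-\int\zeta(x)F(A_{x,h})\id x\le C\Big(\omega(s)+\frac hs\Big)\mm(B_{2s}).
\]
By Fubini's theorem, $\int\zeta(x)\big(\fint_{B_h(x)}F(Du)\big)\id x=\int\zeta_hF(Du)$, where $\zeta_h$ is the corresponding average of $\zeta$ and $|\zeta_h-\zeta|\le Ch/s$. It follows that
\[
\int_{B_{s/2}}J_h\id x\le C\Big(\omega(s)+\frac hs\Big)\mm(B_{2s}).
\]
Take $s=h^{1/(1+2b)}$ and put $\vartheta:=2b/(1+2b)$. Covering an open set $U\Subset\Omega$ by such balls with bounded overlap, we obtain for small $h$
\begin{equation}\label{eq:Jint}
\int_UJ_h\id x\le C_Uh^\vartheta .
\end{equation}

\emph{Step 2: covering the singular set.} Let $0<\delta<\vartheta/(1+\mu)$ and $\sigma:=\vartheta-(1+\mu)\delta>0$. Fix $U'\Subset U$, and put $Z_h:=\{x\in U':\E(x,h)>h^\sigma\}$. If $\dist(y,Z_h)<h$, then $\E(y,2h)\ge2^{-n-2}h^\sigma$ by \eqref{eq:nest}. By \eqref{eq:J}, either $|A_{y,2h}|>h^{-\delta}$ or $J_{2h}(y)\ge ch^{\mu\delta+\sigma}$.

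We have $\int_U|A_{y,2h}|\id y\le C_U$. Together with \eqref{eq:Jint} and Chebyshev's inequality, this shows that the $h$-neighbourhood of $Z_h$ has measure at most $Ch^\delta$. So $Z_h$ is covered by at most $Ch^{\delta-n}$ balls of radius $2h$. Consequently the set $Z$ of points that lie in $Z_{2^{-j}}$ for infinitely many $j$ has dimension at most $n-\delta$.

If $x\in U'\setminus Z$, then $\E(x,2^{-j})\le2^{-j\sigma}$ for all large $j$. By \eqref{eq:nest} the means $A_{x,2^{-j}}$ converge, so \eqref{eq:crit} holds and $x\notin S_u$. Letting $\delta\to\vartheta/(1+\mu)$ and exhausting $\Omega$ proves the first bound. For local minimizers every $b$ is admissible, and we let $b\to\infty$.
\end{proof}

\end{document}
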